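\documentclass[leqno,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathbin{\#}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{A Hadamard space in which every noncollinear triple has noncompact closed convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodwin and Lytchak recently found Hadamard spaces in which some triple of points has noncompact closed convex hull. We construct one in which this holds for every triple not lying on a geodesic, so that the only compact convex sets are geodesic segments. The space is homeomorphic to Hilbert space, its geodesics do not branch, and it can be taken arbitrarily close to any given bounded separable Hadamard space. We then show that no such example has finite dimension, because a finite-dimensional example would contain a tripod. Tripods are the only obstruction: there is a two-dimensional, nowhere locally compact CAT($-1$) space in which every closed convex set is a tree or has nonempty interior.
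\end{abstract}

\section{Introduction}
Hadamard spaces, the complete CAT(0) spaces, support much of the convex analysis of Hilbert space \cite{Bacak,BH}. Gromov asked whether they also inherit the compactness of closed convex hulls of compact sets \cite[6.B$_1$(f)]{Gromov}; see also \cite{Duchesne,Petrunin}. Basso, Krifka, and Soultanis gave a counterexample under a weaker curvature condition \cite{BKS}. Goodwin then answered the question negatively \cite{Goodwin}, and he and Lytchak \cite{Lytchak} showed in parallel that three points suffice. Their spaces are two-dimensional Euclidean cones over infinite graphs. Lytchak also proved that his hull contains a neighborhood of the tip of the cone.

In these examples the failure of compactness comes from a single point. The cones are locally compact away from the tip, and they are assembled from flat sectors, inside which three points span an ordinary triangle. One might therefore hope that every Hadamard space retains a good supply of compact convex sets. Call three points \textit{collinear} if they lie on a geodesic, in which case their hull is a segment. We show that nothing more can be guaranteed.

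\begin{center}
\textbf{Theorem A:} \textit{There is a Hadamard space, homeomorphic to $\ell^2$, in which every noncollinear triple has noncompact closed convex hull.}
\end{center}

Such spaces are Gromov--Hausdorff dense among bounded separable Hadamard spaces, and their geodesics can be made nonbranching (Theorem \ref{main}). The statement is in the spirit of a theorem of Lytchak and Petrunin \cite{LP}, by which every noncollinear triple in a generic Riemannian manifold has a full-dimensional hull.

Since the earlier examples have dimension two, it is natural to ask for a finite-dimensional version of Theorem A. There is none.

\begin{center}
\textbf{Theorem B:} \textit{If a finite-dimensional Hadamard space contains a noncollinear triple, then it contains one with compact closed convex hull.}
\end{center}

The reason is that a separable Hadamard space of dimension $n$ contains either a tripod or an open set homeomorphic to $\R^n$ (Theorem \ref{tripod}). The absence of tripods is known to force topological regularity in locally compact, geodesically complete spaces \cite{LN}, but neither hypothesis is available here. Once tripods are allowed as exceptions, dimension two is enough, and every other closed hull even has interior points.

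\begin{center}
\textbf{Theorem C:} \textit{There is a two-dimensional, nowhere locally compact, complete CAT($-1$) space in which the closed convex hull of any three points is a segment, is a tripod, or has nonempty interior.}
\end{center}

Theorem A is proved in Section \ref{construction}, and Theorems B and C in Section \ref{finite}. Both constructions use the examples of \cite{Goodwin,Lytchak} as ingredients. The spaces we build for Theorem A are bounded, and we do not know whether a geodesically complete example exists.

\section{Preliminaries}
Our general references are \cite{BH,Bacak}. In a Hadamard space $(X,d)$ we write $[x,y]$ for the geodesic segment from $x$ to $y$, possibly a single point. Its point at distance $t\,d(x,y)$ from $x$ is $x\md_t y$, and $x\md y$ is its midpoint. The metric is convex along pairs of geodesics, and
\begin{gather}
d(z,x\md_t y)^2\le(1-t)d(z,x)^2+t\,d(z,y)^2-t(1-t)d(x,y)^2,\label{cat}\\
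d(x,q)^2+d(y,p)^2-d(x,p)^2-d(y,q)^2\le 2d(x,y)d(p,q).\label{quad}
\end{gather}
For a triple $a=(a_1,a_2,a_3)$, let
\[\omega(a)=\tfrac12\min_{\{i,j,k\}=\{1,2,3\}}\big(d(a_i,a_j)+d(a_i,a_k)-d(a_j,a_k)\big).\]
Then $\omega(a)>0$ exactly when $a$ is noncollinear, and $d(a_i,[a_j,a_k])\ge\omega(a)$. A compact convex set with no noncollinear triple is the segment between two of its points at maximal distance. A \textit{tripod} is a union of three nontrivial segments that issue from one point at pairwise angles $\pi$. It is compact and convex, and its three ends are noncollinear.

A \textit{word} is a formal expression built from three letters by the operation $\md$. Its value on a triple $z$ is denoted by $F(z)$. These values are dense in $\overline{\conv}(z)$, and $d(F(z),F(z'))\le\max_i d(z_i,z_i')$. The \textit{defect} of a map $P$ between Hadamard spaces is the supremum of $d\big(P(F(z)),F(P(z))\big)$ over all words $F$ and triples $z$. Defects are subadditive under composition of 1-Lipschitz maps.

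Given a continuous function $f$ on $X$, let $d_f(x,y)$ be the infimum of $\int e^{f(\gamma)}|\dot\gamma|$ over Lipschitz curves $\gamma$ from $x$ to $y$. Lytchak and Stadler proved that $(X,d_f)$ is a Hadamard space whenever $f$ is continuous, convex, and bounded below \cite[Theorem 1]{LS}.

The \textit{tangent cone} $T_pX$ is the Euclidean cone over the completed space of directions at $p$. It is a Hadamard space. The map $\log_p\colon X\to T_pX$ is 1-Lipschitz, and the positive multiples of its values are dense. We write $\ip{\xi}{\zeta}=|\xi||\zeta|\cos\angle(\xi,\zeta)$. By the first variation formula, the differential of $d(\cdot,a)^2$ at $p$ is $-2\ip{\cdot}{\log_pa}$.

The \textit{dimension} of $X$ is the supremum of the topological dimensions of its compact subsets. The Hadamard spaces of dimension at most one are the complete $\R$-trees, which we simply call \textit{trees}. If $X$ has finite dimension $n$, then for every $\tau>0$ some open subset of $\R^n$ has a $(1+\tau)$-bilipschitz embedding into $X$, and no tangent cone of $X$ contains $\R^{n+1}$ \cite[Theorems A and B]{Kleiner}. An upper bound on dimension passes to ultralimits \cite[Lemma 11.1]{LytchakJoins}.

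\section{Construction of a space with only trivial compact convex sets}\label{construction}
Here is the plan. Let $G$ be the noncompact hull of three points $g_1,g_2,g_3$, and let $a$ be a noncollinear triple in a Hadamard space $X$. We multiply $X$ by a tiny copy of $G$. A triple lying over $a$ has arbitrary $G$-coordinates, so its hull may well be compact. To remedy this we make a conformal change that pulls geodesics toward $g_i$ while they are near $a_i$, and that does nothing elsewhere on the triangle. The pull is weak at the scale of $X$ but strong at the scale of the copy of $G$. As a result, the hull of every triple lying approximately over $a$ reproduces the noncompactness of $G$.

We repeat this step countably often, treating also the new triples that each step creates. The main point is to show that later steps do not undo earlier ones.

\subsection{The example of Goodwin}
Let $G$ be the closed convex hull of the three points $g=(g_1,g_2,g_3)$ in the main theorem of \cite{Goodwin}, rescaled to have diameter 1. It is a noncompact separable Hadamard space, and $g_1\md g_2\ne g_1\md g_3$. We need nothing else about it. There are $\theta\in(0,1]$ and words $F_1,F_2,\dots$ such that
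\[d_G(g_1\md g_2,g_1\md g_3)\ge\theta,\qquad d_G(F_l(g),F_m(g))\ge\theta\quad(l\ne m).\]
Fix a power $\eta$ of $1/2$ with $\eta\le\theta/24$. Since $\eta$ is dyadic,
\[\hat F_l(z)=F_l(z_1\md_\eta z_2,\ z_2\md_\eta z_3,\ z_3\md_\eta z_1)\]
is again a word. Call a triple $z$ in a Hadamard space \textit{$s$-spread} if
\[d(z_1\md z_2,z_1\md z_3)\ge s,\qquad d(\hat F_l(z),\hat F_m(z))\ge s\quad(l\ne m).\]
When $s>0$, the closed convex hull of such a triple is noncompact. If $P$ is 1-Lipschitz with defect at most $\kappa$, then
\begin{equation}\label{pullback}
P(z)\text{ is $s$-spread}\ \Longrightarrow\ z\text{ is $(s-2\kappa)$-spread}.
\end{equation}

\subsection{Small conformal changes}
Words can be arbitrarily long, so small errors in individual midpoints might add up to a large one. The next lemma shows that for conformal changes the errors are quadratic, and that quadratic errors are absorbed by \eqref{cat}. A superscript $f$ indicates an operation performed in the metric $d_f$.

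\begin{lemma}\label{drift}
Let $(W,d)$ be a Hadamard space of diameter at most $D$. Let $f\colon W\to[0,\log2]$ be convex and $\mu$-Lipschitz, where $\mu D\le1/8$. Then
\begin{enumerate}[label=(\alph*)]
\item $d(x\md^f_ty,\,x\md_ty)\le3\mu\,d(x,y)^2$ for all $x,y\in W$ and $t\in[0,1]$;
\item the identity map $(W,d_f)\to(W,d)$ has defect at most $48\mu D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $d\le d_f\le2d$. Put $\gamma(t)=x\md^f_ty$, $\sigma(t)=x\md_ty$, $L=d(x,y)$, and $R=\max_td(\gamma(t),\sigma(t))$. Using $\sigma$ as a competitor gives
\[d_f(x,y)^2\le L^2\int_0^1e^{2f(\sigma)}\le L^2e^{2\mu R}\int_0^1e^{2f(\gamma)}.\]
The $d$-speed of $\gamma$ is $|\dot\gamma|=e^{-f(\gamma)}d_f(x,y)\le 2L$, so $f$ varies by at most $2\mu L$ along $\gamma$. Therefore
\begin{align*}
\int_0^1|\dot\gamma|^2&\le L^2e^{2\mu R}\int_0^1\!\!\int_0^1\cosh\big(2f(\gamma(s))-2f(\gamma(t))\big)\,ds\,dt\\
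&\le L^2e^{2\mu R+8\mu^2L^2}\le L^2(1+4\mu R+16\mu^2L^2),
\end{align*}
where the last step holds because the exponent is at most 1. On the other hand, for $0<t<1$, inequality \eqref{cat} yields
\[\int_0^1|\dot\gamma|^2\ge\frac{d(x,\gamma(t))^2}{t}+\frac{d(\gamma(t),y)^2}{1-t}\ge L^2+4d(\gamma(t),\sigma(t))^2.\]
Thus $R^2\le\mu L^2R+4\mu^2L^4$, which implies (a).

For (b), fix $w\in W$ and let $q=4D^2-d_f(w,\cdot)^2$. Then $0\le q\le4D^2$, and \eqref{cat} in the metric $d_f$ gives
\[q(x\md^fy)\ge\tfrac12q(x)+\tfrac12q(y)+\tfrac14d(x,y)^2.\]
It suffices to show that $d(F^f(z),F(z))\le12\mu\,q(F^f(z))$ for every word $F$. This is clear for a single letter. Suppose it holds for $E_1$ and $E_2$, and let $F=E_1\md E_2$, $x=E_1^f(z)$, $y=E_2^f(z)$. By (a) and convexity of $d$,
\[d(x\md^fy,F(z))\le3\mu\,d(x,y)^2+6\mu\,q(x)+6\mu\,q(y)\le12\mu\,q(x\md^fy).\qedhere\]
\end{proof}

\subsection{Treating one triple}
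It is essential in the following statement that the tolerance in (c) does not depend on $\kappa$, and that the $G$-coordinates of $z$ are unrestricted.

\begin{proposition}\label{step}
Let $a$ be a noncollinear triple in a bounded Hadamard space $X$, and let $\kappa>0$. There are $\eps\in(0,\kappa]$ and a Hadamard metric $d'$ on $X\times G$, inducing the product topology, such that the projection $P$ onto $X$ has these properties:
\begin{enumerate}[label=(\alph*)]
\item $d_X(Pw,Pw')\le d'(w,w')\le d_X(Pw,Pw')+\kappa$ for all $w,w'$.
\item $P$ has defect at most $\kappa$.
\item Every triple $z$ with $d_X(Pz_i,a_i)\le\eta\,\omega(a)/10$ for all $i$ is $(\theta\eps/2)$-spread.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\omega=\omega(a)$. For $\{i,j,k\}=\{1,2,3\}$ define a convex $(1/\omega)$-Lipschitz function on $X$ by
\[u_i(x)=\frac{d_X(x,[a_j,a_k])}{d_X(a_i,[a_j,a_k])}-1+\frac\eta2.\]
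For $\lambda,\eps\in(0,1]$, give $W=X\times G$ the metric $d=(d_X^2+\eps^2d_G^2)^{1/2}$ and set
\[f_i(x,y)=\lambda\max\{0,\ u_i(x)+\eps\,d_G(y,g_i)\},\qquad f=f_1+f_2+f_3,\qquad d'=d_f.\]
The functions $f_i$ and $f$ are convex. Their suprema and Lipschitz constants are $O(\lambda)$, and the diameter of $W$ is bounded, uniformly in $\eps$. By Lemma \ref{drift} we can fix $\lambda$ so small that the following hold for every $\eps$:
\begin{itemize}
\item $f\le\log2$ and $d_f\le d+\kappa/2$;
\item the identity $(W,d_f)\to(W,d)$ has defect at most $\kappa$;
\item $d(w\md^f_tw',w\md_tw')\le\eta\omega/10$ for all $w,w',t$.
\end{itemize}
Next fix $\eps\le\min\{\kappa/2,\eta/10\}$ with $30\sqrt\eps\le\lambda\eta^2\omega$. Properties (a) and (b) follow, since $d$-geodesics are computed coordinatewise.

Let $z$ be as in (c), fix $i\ne j$, and write $\gamma(t)=(x(t),y(t))=z_i\md^f_tz_j$. The point $x(t)$ is within $\eta\omega/5$ of $a_i\md_ta_j$. Convexity of the functions $u_1,u_2,u_3$ gives
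\begin{equation}\label{caps}
\begin{gathered}
u_i(x(t))+\eps\le\tfrac45\eta-t,\qquad u_j(x(t))+\eps\le\tfrac45\eta-(1-t),\\
u_k(x(t))+\eps\le\tfrac45\eta-1.
\end{gathered}
\end{equation}
In particular $f(\gamma(\eta))=0$, and $f=f_i$ on a neighborhood of $\gamma([0,1/2])$.

\textit{Claim 1: There is a time $t_*<\eta$ with $d_G(y(t_*),g_i)\le\eta$.}

We have $u_i(x(0))\ge2\eta/5$. Let $t_0<\eta$ be the first zero of $u_i(x(t))$. By \eqref{caps},
\[f(x(t),y)=\lambda u_i(x(t))+\lambda\eps\,d_G(y,g_i)\qquad(0\le t\le t_0,\ y\in G).\]
Set
\[\ell=\int_0^{t_0}e^{\lambda u_i(x)}|\dot x|\ge\tfrac25\eta\omega\ge2\sqrt\eps,\qquad\beta=\min_{0\le t\le t_0}d_G(y(t),g_i).\]
The $d_f$-length of $\gamma|_{[0,t_0]}$ is at least $e^{\lambda\eps\beta}\ell\ge\ell+\lambda\eps\beta\ell$.

We compare it with another curve having the same endpoints. Keep the first coordinate, reparametrized on $[0,\ell]$ so that $e^{\lambda u_i(x)}|\dot x|=1$. Let the second coordinate run at constant speed along $[y(0),g_i]$ during $[0,\sqrt\eps]$, rest at $g_i$, and run along $[g_i,y(t_0)]$ during $[\ell-\sqrt\eps,\ell]$. The $d_f$-speed of this curve is 1 on the middle interval and at most $e^\eps\sqrt{1+4\eps}\le1+6\eps$ on the other two. Its length is thus at most $\ell+12\eps^{3/2}$. Since $\gamma$ is minimizing,
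\[\beta\le\frac{12\sqrt\eps}{\lambda\ell}\le\frac{30\sqrt\eps}{\lambda\eta\omega}\le\eta.\]

\textit{Claim 2: $d_G(y(\eta),g_i)\le6\eta$.}

The retraction $(x,y)\mapsto(x,g_i)$ does not increase $d_{f_i}$-lengths, so $X\times\{g_i\}$ is convex in the Hadamard space $(W,d_{f_i})$. In that space $\gamma|_{[0,1/2]}$ is a constant-speed local geodesic, hence a geodesic. So $h(t)=d_{f_i}(\gamma(t),X\times\{g_i\})$ is convex on $[0,1/2]$. Moreover
\[\eps\,d_G(y(t),g_i)\le h(t)\le2\eps\,d_G(y(t),g_i).\]
Hence $h(\eta)\le h(t_*)+2\eta\,h(1/2)\le6\eps\eta$, proving the claim.

To finish, consider the $d$-convex set $C=\{f=0\}$. Because $d_f\ge d$, every $d$-geodesic in $C$ is a $d_f$-geodesic with the same parametrization. Thus words in points of $C$ are computed coordinatewise. The six points $b_{ij}=z_i\md^f_\eta z_j$ lie in $C$, and the $G$-coordinate of $b_{ij}$ is within $6\eta$ of $g_i$. So the $G$-coordinate of $\hat F^f_l(z)$ is within $6\eta$ of $F_l(g)$, and that of $z_1\md^fz_j=b_{1j}\md^fb_{j1}$ is within $6\eta$ of $g_1\md g_j$. It follows that $z$ is $\eps(\theta-12\eta)$-spread, which gives (c).
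\end{proof}

\subsection{The limiting space}
We can now prove a precise form of Theorem A.

\begin{theorem}\label{main}
Let $X$ be a bounded separable Hadamard space and let $\delta>0$. There is a Hadamard space $Z$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item Some 1-Lipschitz surjection $Z\to X$ changes distances by at most $\delta$.
\item Every noncollinear triple in $Z$ has noncompact closed convex hull. Hence every nonempty compact convex subset of $Z$ is a segment.
\item Geodesics do not branch: $z_1\md z_2=z_1\md z_3$ implies $z_2=z_3$.
\item $Z$ is homeomorphic to $\ell^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z=X\times G^{\N}$ with the product topology, and let $P_n$ be the projection onto $X_n=X\times G^n$. Choose triples $a^0,a^1,\dots$ in $Z$ such that every tail of the sequence is dense in $Z^3$.

Start with $d_0=d_X$ and $\kappa_0=\delta/2$. Suppose that a Hadamard metric $d_n$ on $X_n$ and a number $\kappa_n>0$ have been defined. If $P_na^n$ is noncollinear, apply Proposition \ref{step} to it with $\kappa=\kappa_n$, obtaining a metric $d_{n+1}$ on $X_{n+1}$ and a number $\eps_n\le\kappa_n$. Otherwise put $\eps_n=\kappa_n$ and $d_{n+1}=(d_n^2+\eps_n^2d_G^2)^{1/2}$, so that parts (a) and (b) of the proposition still hold. In either case let $\kappa_{n+1}=\theta\eps_n/16$. Then $\sum_{m\ge n}\kappa_m\le2\kappa_n$.

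The limit $d(w,w')=\lim_nd_n(P_nw,P_nw')$ exists and satisfies
\[d_n(P_nw,P_nw')\le d(w,w')\le d_n(P_nw,P_nw')+2\kappa_n.\]
This proves (a). It also shows that a sequence is $d$-convergent, or $d$-Cauchy, exactly when all its projections are. So $d$ is a complete metric inducing the product topology. As a complete Gromov--Hausdorff limit of Hadamard spaces, $(Z,d)$ is Hadamard \cite[II.3.10]{BH}.

Next we bound the defect of $P_n$. By \eqref{cat}, approximate midpoints are close to midpoints. Induction on a word $F$ therefore shows that $d_m(P_mF(z),F(P_mz))\to0$ as $m\to\infty$, for each triple $z$. The projection $X_m\to X_n$ is 1-Lipschitz with defect at most $2\kappa_n$. Letting $m\to\infty$, we see that $P_n$ has defect at most $2\kappa_n$.

Let $z$ be any noncollinear triple in $Z$. Along a subsequence we have $a^n\to z$, and then $\omega(P_na^n)\to\omega(z)>0$ while $d_n(P_nz_i,P_na_i^n)\to0$. So for some $n$, Proposition \ref{step}(c) shows that $P_{n+1}z$ is $(\theta\eps_n/2)$-spread. The defect of $P_{n+1}$ is at most $\theta\eps_n/8$, so $z$ is $(\theta\eps_n/4)$-spread by \eqref{pullback}. This proves (b). It also proves (c), which is obvious for collinear triples.

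Finally, Hadamard spaces are absolute retracts \cite{Kramer}. By a theorem of Toru\'nczyk \cite{Torunczyk}, a countably infinite product of noncompact, separable, completely metrizable absolute retracts is homeomorphic to $\ell^2$. Applying it to $(X\times G)\times G\times\cdots$ gives (d).
\end{proof}

\section{The finite-dimensional case}\label{finite}
To prove Theorem B we look at an almost flat disc of top dimension. If the disc has no interior points, then something else is attached to it. We move to a point of attachment whose tangent cone has as large a Euclidean factor as possible. There the directions orthogonal to that factor form a disconnected set, and this produces a tripod.

\subsection{Two lemmas on tangent cones}
The first lemma is a variant of the Rademacher-type theorems in \cite{LytchakDiff}. We include a proof.

\begin{lemma}\label{split}
Let $X$ be a separable Hadamard space and $D\subset\R^k$ a closed ball. Let $\psi\colon D\to X$ and $\Theta\colon\psi(D)\to\R^k$ be Lipschitz, and suppose that $\Theta(\psi(D))$ has nonempty interior. Then for some $p\in\psi(D)$, the cone $T_pX$ splits as the product of $\R^k$ and a convex subcone.
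\end{lemma}

\begin{proof}
Let $\{y_j\}$ be dense in $X$ and put $h_j=d(y_j,\psi(\cdot))$. Almost everywhere all $h_j$ are differentiable, and there we set $N(s,u)=\sup_j(-Dh_j(s)u)$. For fixed $u\in\R^k$, on almost every line parallel to $u$,
\[d(\psi(s),\psi(s+tu))=\sup_j\big(h_j(s)-h_j(s+tu)\big)\le\int_0^tN(s+t'u,u)\,dt'.\]
By Lebesgue differentiation, for almost every $s$ we get
\[\lim_{t\downarrow0}t^{-1}d(\psi(s),\psi(s+tu))=N(s,u)\]
for all rational $u$, and then for all $u$ since both sides are Lipschitz in $u$. By the area formula we can choose such an $s$ at which $\Theta\circ\psi$ has invertible derivative. Then $N(s,u)>0$ for $u\ne0$. Let $p=\psi(s)$. For $y_j\ne p$, let $\gamma_j$ be the unit-speed geodesic from $p$ to $y_j$, with direction $\nu_j$.

Fix $u\ne0$ and write $N=N(s,u)$ and $q_t=\psi(s+tu)$. The cosine of the comparison angle at $p$ between $q_t$ and $y_j$ tends to $-Dh_j(s)u/N$, which can be made arbitrarily close to 1. So for each $\eps>0$ there is $j$ with $d(q_t,\gamma_j(Nt))\le\eps t$ for all small $t$. Hence $L(u)=\lim_{t\downarrow0}t^{-1}\log_pq_t$ exists and has norm $N$. The first variation formula along these $\gamma_j$ gives, as $\eps\to0$,
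\[Dh_l(s)u=-\ip{L(u)}{\nu_l}\quad\text{whenever }y_l\ne p.\]
Put $L(0)=0$. By density, $u\mapsto\ip{L(u)}{\xi}$ is linear for every $\xi\in T_pX$. In particular $\ip{L(u)}{L(u')}$ is an inner product on $\R^k$.

If $u$ is a unit vector for this inner product, then $L(\pm u)$ span a line whose two Busemann functions $-\ip{L(\pm u)}{\cdot}$ sum to zero. Every point therefore lies on a parallel line. By \cite[II.2.14]{BH} the line splits off, with complementary factor $\{\xi:\ip{L(u)}{\xi}=0\}$. Repeat this along an orthonormal basis.
\end{proof}

\begin{lemma}\label{lift}
Let $X$ be a Hadamard space, $f$ a finite linear combination of squared distance functions, $E\subset T_pX$ a compact set, and $\eps>0$. For all small $\rho>0$ there is a Lipschitz map $\psi\colon E\to X$ such that, for all $\xi,\zeta\in E$,
\begin{gather*}
|\rho^{-1}d(\psi(\xi),\psi(\zeta))-d(\xi,\zeta)|<\eps,\qquad d(\rho^{-1}\log_p\psi(\xi),\xi)<\eps,\\
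|\rho^{-1}(f(\psi(\xi))-f(p))-d_pf(\xi)|<\eps.
\end{gather*}
\end{lemma}

\begin{proof}
Choose finitely many constant-speed geodesics $\gamma_j$ from $p$, with initial vectors $\xi_j$, such that the open balls $B(\xi_j,\eps')$ cover $E$. For small $\rho$, the assignment $\xi_j\mapsto\gamma_j(\rho)$ satisfies the three estimates with $\eps'$ in place of $\eps$. Take a Lipschitz partition of unity $w_j$ subordinate to the cover, and let $\psi(\xi)$ be the barycenter of the points $\gamma_j(\rho)$ with weights $w_j(\xi)$. Barycenters are Lipschitz in the weights and lie in the closed convex hull of the support \cite[Section 6]{Sturm}. So $\psi$ is Lipschitz, and $d(\psi(\xi),\gamma_j(\rho))\le3\eps'\rho$ whenever $w_j(\xi)>0$. The estimates follow if $\eps'$ is small enough.
\end{proof}

\subsection{Finding a tripod}
\begin{theorem}\label{tripod}
A separable Hadamard space $X$ of finite dimension $n\ge1$ contains a tripod or an open subset homeomorphic to $\R^n$.
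\end{theorem}

\begin{proof}
Let $\tau>0$ be small in terms of $n$. We write $o(1)$ for quantities bounded by a function of $n$ and $\tau$ that tends to zero with $\tau$. After rescaling $X$, there is a $(1+\tau)$-bilipschitz embedding $\iota$ of the closed unit ball $D\subset\R^n$. Put $S=\iota(D)$, $\partial S=\iota(\partial D)$, and $x_0=\iota(0)$. If $S$ is a neighborhood of $x_0$ we are done, so assume it is not.

The first claim is an extension property of the kind known for the inner points of \cite{LSch}.

\textit{Claim 1: For $p\in S\setminus\partial S$ and $y\in X\setminus\{p\}$, there is $z\in\partial S$ with $p\in[y,z]$ and $[p,z]\subset S$.}

Let $D'\subset D$ be a closed ball of radius $\rho$ centered at $\iota^{-1}(p)$. Let $K$ and $A$ be the unions of the segments from $y$ to $\iota(D')$ and to $\iota(\partial D')$, respectively. Both are compact. Suppose $p\notin A$. Collapsing everything outside a small disc around $p$ defines a map $\chi\colon\iota(D')\cup A\to\mathbb S^n$ that is constant on $A$ and has degree one on $\iota(D')$. Since $\dim K\le n$, it extends over $K$ \cite[Theorem VI.4]{HW}. But then $s\mapsto\chi(\iota(s)\md_ty)$ deforms a map of degree one to a constant, relative to $\partial D'$. This is impossible, so $p\in[y,p_1]$ for some $p_1\in\iota(\partial D')$.

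Repeat the argument from $p_1$, and continue while the balls of radius $\rho$ fit in $D$. Each step increases the distance from $y$ by an amount between $\rho/2$ and $2\rho$. The process therefore stops within $2\rho$ of $\partial S$, and all the points produced lie on one geodesic from $y$. Let $\rho\to0$ and use the compactness of $S$ to obtain the claim.

Now let $e_{\pm1},\dots,e_{\pm n}$ be the standard basis vectors and their negatives, and put
\[a_i=\iota(e_i),\qquad f=\frac1{4n}\sum_id(\cdot,a_i)^2,\qquad c=\tfrac15n^{-3/2}.\]
Let $U$ and $V$ be the open balls about $x_0$ of radii $\tau$ and $\tau/6$.

\textit{Claim 2: There is a positive $\delta=o(1)$ such that for $p\in S\cap U$ and $y\in X$,}
\begin{align}
f(y)&\ge f(p)-\delta\,d(p,y),\label{flat}\\
f(y)&\ge f(p)+2c\,d(p,y)\quad\textit{if $p$ is a nearest point of $S$ to $y$.}\label{steep}
\end{align}

Assume $y\ne p$ and extend $[y,p]$ to $z\in\partial S$. Since $f(\iota(s))=\frac12(1+|s|^2)+o(1)$, we have $f(z)-f(p)=\frac12+o(1)$, while $d(p,z)=1+o(1)$. Along unit-speed geodesics $f-t^2/2$ is convex. So the derivative of $f$ at $p$ toward $z$ is at most $o(1)$, and convexity on $[y,z]$ gives \eqref{flat}.

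Suppose also that $p$ is nearest to $y$, and let $v$ be the direction from $p$ to $y$. For each $i$, extend $[a_{-i},p]$ within $S$ to $z_i\in\partial S$. Then $d(a_{-i},z_i)=2+o(1)$, which forces $d(z_i,a_i)=o(1)$. As $\angle_p(y,z_i)\ge\pi/2$, we get $\ip{v}{\log_pa_i}\le o(1)$ for all $i$. For some $i$ we have $\ip{\iota^{-1}(z)}{e_i}\ge n^{-1/2}$, so $\cos\angle_p(z,a_i)\ge n^{-1/2}-o(1)$ by angle comparison. Because $\angle_p(y,z)=\pi$, this index satisfies $\ip{v}{\log_pa_i}\le-n^{-1/2}+o(1)$. Thus
\[d_pf(v)=-\frac1{2n}\sum_i\ip{v}{\log_pa_i}\ge\tfrac12n^{-3/2}-o(1)\ge2c,\]
and \eqref{steep} follows by convexity.

We may assume $\delta<c/6$. By \eqref{flat}, $f$ is $\delta$-Lipschitz on $S\cap U$. For $x\in V$, let $R(x)$ be the minimizer on $X$ of the strongly convex function $f+c\,d(x,\cdot)$.

\textit{Claim 3: $R$ maps $V$ into $S\cap U$, fixes $S\cap V$ pointwise, and is 3-Lipschitz.}

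Comparing $R(x)$ with $x_0$ and using \eqref{flat} gives $(c-\delta)d(x_0,R(x))\le2c\,d(x_0,x)$, so $d(x_0,R(x))\le3d(x_0,x)$. A nearest point of $S$ to $R(x)$ therefore lies in $U$. By \eqref{steep} it would be a better competitor than $R(x)$ unless $R(x)\in S$. The second assertion follows from \eqref{flat}.

For the third, let $p=R(x)$, $q=R(y)$, $L=d(p,q)$, $s=d(x,p)$, $s'=d(y,q)$, and $\sigma=(f(q)-f(p))/c$. Then $|\sigma|\le L/2$. Minimality of $p$ and convexity of $f$ give $d(x,p\md_tq)\ge s-t\sigma$. Combine this with \eqref{cat} and let $t\downarrow0$, and argue likewise at $q$. We find
\[d(x,q)^2\ge s^2+L^2-2s\sigma,\qquad d(y,p)^2\ge s'^2+L^2+2s'\sigma.\]
By \eqref{quad}, $L^2\le L\,d(x,y)+|s-s'|L/2$. Since $|s-s'|\le L+d(x,y)$, we conclude that $L\le3d(x,y)$.

Consider now the set
\[\mathcal B=\{p\in S\cap V:\ d_pf(v)\ge c\text{ for some unit vector }v\in T_pX\}.\]
If $x\in V\setminus S$ and $R(x)\in V$, then $R(x)\in\mathcal B$, by minimality in the direction of $x$. So $\mathcal B$ is nonempty. Choose $p\in\mathcal B$ and a splitting $T_pX=\R^r\times C$, with $C$ a convex subcone, such that $r\in\{0,\dots,n\}$ is as large as possible. Inner products are additive in products, so
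\[d_pf(s,\xi)=\ell(s)+\phi(\xi)\qquad(s\in\R^r,\ \xi\in C),\]
with $\ell$ linear and $\phi$ continuous and positively homogeneous. By \eqref{flat}, $\|\ell\|\le\delta$. Let $\Sigma$ be the set of unit vectors in $C$.

\textit{Claim 4: No $u\in\Sigma$ has $\phi(u)=5\delta$.}

Suppose one does. The set $E=\{(s,tu):|s|^2+(t-2)^2\le1\}$ is a Euclidean unit ball of dimension $r+1$, on which $|\cdot|\le3$ and $4\delta\le d_pf\le16\delta$. Apply Lemma \ref{lift} with $\eps=\delta/2$ and very small $\rho$. Each $y\in\psi(E)$ satisfies
\[\delta\,d(p,y)<f(y)-f(p)<17\delta\rho.\]
The first inequality shows that $y\notin S$. Also $d(p,R(y))\le12\rho$, so $R(y)\in\mathcal B$. Minimality and \eqref{flat} give
\[c\,d(y,R(y))\le f(y)-f(R(y))\le29\delta\rho.\]
Hence the Lipschitz map $\Psi=R\circ\psi\colon E\to\mathcal B$ satisfies $\rho^{-1}d(\Psi(\xi),\Psi(\zeta))=d(\xi,\zeta)+o(1)$. Identify $E$ with the unit ball of $\R^{r+1}$, with standard basis $\xi_1,\dots,\xi_{r+1}$, and define $\Theta$ by
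\[\Theta_i(y)=\frac{d(y,\Psi(-\xi_i))^2-d(y,\Psi(\xi_i))^2}{4\rho^2}.\]
Then $\Theta\circ\Psi$ is within $o(1)$ of the identity, so its image has interior by Brouwer's theorem. Lemma \ref{split} now contradicts the maximality of $r$.

Thus $\Sigma$ is the disjoint union of $\Sigma_-=\{\phi<5\delta\}$ and $\Sigma_+=\{\phi>5\delta\}$. Two vectors of $\Sigma$ at angle less than $\pi$ are joined by a path in $\Sigma$. So every vector of $\Sigma_+$ makes angle $\pi$ with every vector of $\Sigma_-$. Since $p\in\mathcal B$ and $c-\delta>5\delta$, there is some $v\in\Sigma_+$.

It remains to realize suitable directions by actual segments. Apply Lemma \ref{lift} to $\{(s,v):|s|\le1\}$ with $\eps=1/2$. The $\R^r$-component of $\rho^{-1}\log_p\psi(s,v)$ is within $1/2$ of $s$, so by Brouwer's theorem it vanishes for some $s$. For this $s$, the direction from $p$ to $x=\psi(s,v)$ lies in $\Sigma$ and makes angle less than $\pi$ with $v$. It therefore lies in $\Sigma_+$.

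By Claim 1, extend $[x,p]$ within $S$ to a point $y$, and then extend $[y,p]$ within $S$ to a point $z$. A unit vector opposite to a vector of $\Sigma$ lies in $\Sigma$, so the directions to $y$ and $z$ lie in $\Sigma$. They lie in $\Sigma_-$ because $f$ is $\delta$-Lipschitz on $S\cap U$. Hence $\angle_p(x,z)=\pi$ as well, and $[p,x]\cup[p,y]\cup[p,z]$ is a tripod.
\end{proof}

\begin{corollary}[Theorem B]
A finite-dimensional Hadamard space that contains a noncollinear triple contains one with compact closed convex hull.
\end{corollary}

\begin{proof}
Replace the space by the closed convex hull of a noncollinear triple, which is separable. If it contains a tripod, take the ends of the tripod. Otherwise it is not a tree, so it has an open subset homeomorphic to $\R^n$ with $n\ge2$. A small closed ball in that subset is compact and convex and is not a segment, so it contains a noncollinear triple.
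\end{proof}

\subsection{A two-dimensional space with only trees as compact convex sets}
For Theorem C we insert truncated copies of the Goodwin--Lytchak cones at a dense set of points. Only a little curvature is available at each point, so we use Lytchak's form of Goodwin's graph, which allows any cone angle slightly above $2\pi$.

For each $L\in(2\pi,3\pi)$, \cite[Section 3]{Lytchak} constructs an unbounded metric graph $Y_L$, with no cycle shorter than $2\pi$, of the following form. One starts from a circle of length $L$ and a finite subset $V_0$. In generation $k\ge1$ one attaches finitely many arcs of length $2\beta_k<\pi$, each joining two distinct points of $V_{k-1}$. Their midpoints form $V_k$. The lengths satisfy $\sum_k\beta_k^2<\infty$.

We build finite simplicial complexes $(K_n,d_n)$ from hyperbolic triangles of curvature $-\mu_n^2$, where $\sqrt2=\mu_0>\mu_1>\dots>1$. Let $K_0$ be a single triangle. To obtain $K_{n+1}$ from $K_n$:
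\begin{enumerate}[label=(\arabic*)]
\item Split each triangle into three at an interior point, which we call a \textit{tip}. Replace every resulting triangle by the one with the same side lengths in curvature $-\mu_{n+1}^2$. All angles strictly increase. Choose $\mu_{n+1}$ so close to $\mu_n$ that the cone angle at each new tip lies in $(2\pi,3\pi)$, and that old and new triangles can be identified by $(1+2^{-n})$-bilipschitz maps that are isometric on edges.
\item Around each new tip $o$ choose a closed disc $D_o$ of radius $r_0\le2^{-n}$, so small that the concentric closed disc of radius $(2^n+1)r_0$ lies in the interior of the triangle of $K_n$. Identify the link of $o$, of length $L$ say, with the initial circle of $Y_L$. For $v\in V_0$, \textit{mark} the radius $[o,\hat v]$ of $D_o$ in direction $v$.
\item At every tip $o$, old or new, attach the next generation $k$ of its graph. For an arc joining $u,v\in V_{k-1}$ with midpoint $w$, glue along $[o,\hat u]\cup[o,\hat v]$ an isosceles triangle of curvature $-\mu_{n+1}^2$ with angle $2\beta_k$ at $o$. Call it a \textit{fin} of $o$. Let $\hat w$ be the midpoint of its base. Mark the base and the median $[o,\hat w]$, whose length we denote by $r_k$.
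\item Subdivide so that the marked segments are unions of edges and all triangles have diameter at most $2^{-n}$.
\end{enumerate}

\begin{lemma}\label{complexes}
Each $K_n$ is CAT($-1$), and marked segments remain geodesics of the same length at all later stages. For each tip, $r_*=\inf_kr_k$ is positive. If $v,w\in\bigcup_kV_k$ are at distance at least $\pi$ in $Y_L$, then $d_n(\hat v,\hat w)\ge2r_*$ whenever both points belong to $K_n$.
\end{lemma}

\begin{proof}
We argue by induction. Fins are glued along arcs, so $K_n$ is contractible. The link of a tip is a subgraph of its graph $Y_L$ with some edges lengthened. A marked segment contains no tip other than its own, and that one only as an endpoint. So the link of any other point changes in only three ways: edges are lengthened, a pendant edge is added, or an edge of length $\pi$ is added between the two directions of a marked segment, which are at least $\pi$ apart. These changes create no cycle shorter than $2\pi$, and points of the link at distance at least $\pi$ remain so.

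The link condition and the Cartan--Hadamard theorem \cite[II.5.6, II.4.1]{BH} show that $K_n$ is CAT($-1$). The marked segments, and the path $[\hat v,o]\cup[o,\hat w]$ in the last assertion, are local geodesics and hence geodesics.

Hyperbolic trigonometry gives $\tanh(\mu r_k)=\tanh(\mu r_{k-1})\cos\beta_k$, where $\mu\le\sqrt2$ is the current curvature parameter. Since $t^{-1/4}\tanh t$ increases on $(0,\sqrt2]$, we get $r_k\ge r_{k-1}\cos^4\beta_k$. The square-summability of $\beta_k$ now gives $r_*>0$, as in \cite{Goodwin}.
\end{proof}

For $m\ge n$ the inclusion $K_n\to K_m$ is $\Lambda_n$-Lipschitz, where $\Lambda_n=\prod_{j\ge n}(1+2^{-j})\to1$. So $d=\lim d_n$ exists on $K=\bigcup_nK_n$. Send each point of $K$ to the constant sequence in a pointed ultralimit of the $K_n$, and let $X$ be the closure of the image. We use the same names for points of $K$ and their images. For $x,y\in K$ and large $n$, the $d_n$-midpoint is an approximate $d$-midpoint. So $X$ is convex in the ultralimit, and $d_n$-geodesics between fixed points ultraconverge to geodesics of $X$. Thus $X$ is a complete separable CAT($-1$) space of dimension at most two.

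\begin{theorem}[Theorem C]
The space $X$ has dimension two and is nowhere locally compact. If the convex hull of a triple in $X$ is neither a segment nor a tripod, then its closure has nonempty interior. Hence every closed convex subset of $X$ is a tree or has nonempty interior, and every compact convex subset is a tree.
\end{theorem}

\begin{proof}
For each tip, the points $\hat v$ include an infinite $2r_*$-separated set, because $Y_L$ is unbounded. Every ball of $X$ contains such a set, so $X$ is nowhere locally compact. These points are iterated midpoints of finitely many points, which cannot happen in a tree. So $X$ has dimension two.

For a triple $b$ in $K$, let $\Gamma_n(b)$ be its geodesic triangle in $K_n$, viewed as a loop.

\textit{Claim 1: Let $q\in K_N$, and let $\Gamma$ be a loop that is nonzero in $H_1(K_N\setminus\{q\})$. If $\Gamma$ is homotopic to $\Gamma_n(b)$ in $K_n\setminus\{q\}$ for all large $n$, then $q\in\conv(b)$ in $X$.}

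Since $K_n$ is contractible, $H_1(K_n\setminus\{q\})$ is the first homology of the link of $q$. The link in $K_N$ is a subgraph of the link in $K_n$, so $\Gamma$ stays nonzero. Every contraction of $\Gamma_n(b)$ in $K_n$ therefore passes through $q$. In particular $q$ lies on a $d_n$-geodesic from $b_1$ to the opposite side. Pass to the ultralimit.

The boundary of a fin is a geodesic triangle at all later stages. So Claim 1 and induction on the generation show that
\begin{equation}\label{fins}
\text{a closed convex set containing $D_o$ contains all fins of $o$.}
\end{equation}

Now let $a$ be a triple in $X$ that spans neither a segment nor a tripod, and let $H=\overline{\conv}(a)$. The sides $\sigma_1,\sigma_2,\sigma_3$ of $a$ are compact and have no common point. Hence $m=\inf_{x\in X}\max_id(x,\sigma_i)$ is positive.

\textit{Claim 2: $H$ contains a triangle $\Delta$ of some $K_n$.}

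Let $\Theta(x)$ be the class of $(d(x,\sigma_i))_{i=1}^3$ in the plane $\R^3/\R(1,1,1)$. The zeros of $\Theta$ are at distance at least $m$ from all three sides. The side $\sigma_i$ is mapped into the sector where the $i$th coordinate is smallest. So the image of the triangle of $a$ winds once around the origin.

Choose a triple $b$ in $K$ within $m/20$ of $a$. For large $N$, the sides of $\Gamma=\Gamma_N(b)$ are almost minimizing for $d$ and for every $d_n$ with $n\ge N$. By \eqref{cat} we can fix $N$, with $\Lambda_N\le2$, such that $\Gamma$ is uniformly within $m/20$ of the geodesic triangle of $b$ in each of these metrics. Then $\Theta\circ\Gamma$ also winds once around the origin.

In a subdivision of $K_N$, the loop $\Gamma$ bounds a simplicial 2-chain. By additivity of winding numbers, some triangle with nonzero coefficient contains a zero of $\Theta$. Choose a small open disc $O$ inside that triangle, near this zero, at $d$-distance more than $m/2$ from the sides of $a$. For $q\in O$, the loop $\Gamma$ is nonzero in $H_1(K_N\setminus\{q\})$.

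Let $b'$ be any triple in $K$ within $m/20$ of $a$. For large $n$, the geodesic homotopy in $K_n$ from $\Gamma$ to $\Gamma_n(b')$ has tracks of $d_n$-length less than $m/5$. It stays within $d$-distance $m/10+2m/5=m/2$ of the sides of $a$, so it avoids $O$. Claim 1 gives $O\subset\conv(b')$. Letting $b'\to a$ gives $O\subset H$. By step (4), $O$ contains a triangle of some $K_n$.

\textit{Claim 3: $H$ has nonempty interior.}

We define functions $h_j$ on $K_j$, for $j\ge n$, with two properties. First, $h_j$ is constant on the union of the marked segments of each tip. Second, each triangle of $K_j$ on which $h_j$ is not identically zero lies in $H$.

Let $h_n$ be the distance to $\partial\Delta$ on $\Delta$, and zero elsewhere. Given $h_j$, precompose it with the map that collapses each new disc $D_o$ to $o$, stretches the annulus $r_0\le r\le(2^j+1)r_0$ linearly along radii over the larger disc, and fixes all other points. This map is $(1+2^{-j})$-Lipschitz, preserves each triangle of $K_j$, and fixes its edges. Extend the result by constants over the new fins to obtain $h_{j+1}$.

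The first property persists, and values at tips never change. If a new fin receives a nonzero value, then its tip was created inside a triangle contained in $H$, so the fin lies in $H$ by \eqref{fins}. Thus the second property persists too.

Each step multiplies the Lipschitz constant by at most $(1+2^{-j})^2$. The ultralimit of the $h_j$ is therefore a Lipschitz function on $X$. It vanishes on $K\setminus H$, hence on the open set $X\setminus H$. It is positive at the tip created in $\Delta$, so that tip is an interior point of $H$.
\end{proof}

\section{Declaration of AI Use}
The new results and the text of this paper were produced by an AI system.

\small
\begin{thebibliography}{99}
\bibitem{Bacak} M.~Ba\v{c}\'ak. \textit{Convex Analysis and Optimization in Hadamard Spaces}. De Gruyter, 2014.
\bibitem{BKS} G.~Basso, Y.~Krifka, and E.~Soultanis. A non-compact convex hull in generalized non-positive curvature. \textit{Math. Ann.}, 390, 2024.
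\bibitem{BH} M.~R. Bridson and A.~Haefliger. \textit{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{Duchesne} B.~Duchesne. Groups acting on spaces of non-positive curvature. arXiv:1603.04573, 2016.
\bibitem{Goodwin} A.~Goodwin. A finite set with noncompact closed convex hull in a Hadamard space. arXiv:2609.06455, 2026.
\bibitem{Gromov} M.~Gromov. Asymptotic invariants of infinite groups. In \textit{Geometric Group Theory, Vol.~2}. Cambridge University Press, 1993.
\bibitem{HW} W.~Hurewicz and H.~Wallman. \textit{Dimension Theory}. Princeton University Press, 1941.
\bibitem{Kleiner} B.~Kleiner. The local structure of length spaces with curvature bounded above. \textit{Math. Z.}, 231:409--456, 1999.
\bibitem{Kramer} L.~Kramer. On the local structure and the homology of CAT($\kappa$) spaces and euclidean buildings. \textit{Adv. Geom.}, 11:347--369, 2011.
\bibitem{LytchakDiff} A.~Lytchak. Differentiation in metric spaces. \textit{St. Petersburg Math. J.}, 16:1017--1041, 2005.
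\bibitem{LytchakJoins} A.~Lytchak. Rigidity of spherical buildings and joins. \textit{Geom. Funct. Anal.}, 15:720--752, 2005.
\bibitem{Lytchak} A.~Lytchak. Non-compact convex hulls in CAT(0) spaces revisited. arXiv:2609.12189, 2026.
\bibitem{LN} A.~Lytchak and K.~Nagano. Topological regularity of spaces with an upper curvature bound. \textit{J. Eur. Math. Soc.}, 24:137--165, 2022.
\bibitem{LP} A.~Lytchak and A.~Petrunin. About every convex set in any generic Riemannian manifold. \textit{J. Reine Angew. Math.}, 782:235--245, 2022.
\bibitem{LSch} A.~Lytchak and V.~Schroeder. Affine functions on CAT($\kappa$)-spaces. \textit{Math. Z.}, 255:231--244, 2007.
\bibitem{LS} A.~Lytchak and S.~Stadler. Conformal deformations of CAT(0) spaces. \textit{Math. Ann.}, 373:155--163, 2019.
\bibitem{Petrunin} A.~Petrunin. A gallery of open problems in geometry that keep me puzzled and amused. arXiv:2510.11908, 2025.
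\bibitem{Sturm} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \textit{Contemp. Math.}, 338:357--390, 2003.
\bibitem{Torunczyk} H.~Toru\'nczyk. Characterizing Hilbert space topology. \textit{Fund. Math.}, 111:247--262, 1981.
\end{thebibliography}
\end{document}
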